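# One spectrum determines a generic analytic quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse problem for a Schrödinger operator on a compact metric graph has three unknowns: the graph, the vertex conditions and the potential. We prove that one spectrum generically determines all three. The graphs are simple, with rationally independent edge lengths and no two pendant edges at a common vertex. The potential is real-analytic on each edge, and the vertex conditions are of δ or generalized δ′ type. Genericity is an explicit non-resonance condition, which holds for every such operator after almost any constants are added to the edge potentials. Counterexamples show that analyticity, genericity and the condition on pendant edges cannot be dropped.

## 1. Introduction

### Known results

Ershova and Kiselev [EK] and Kurasov [K] divide the inverse problem into three parts.

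*The graph.* Among graphs with rationally independent edge lengths, the Laplace spectrum determines the graph. This is due to Gutkin and Smilansky [GS] and to Kurasov and Nowaczyk [KN]. See [KPS] for other vertex conditions and [KS] for operators with potentials.

*The vertex conditions.* Ershova, Karpenko and Kiselev [EKK] take a known graph with rationally independent lengths, known vertex types δ or δ′, and zero potential. They show that the spectrum determines the coupling constants outside exceptional cases. With a potential present, [EK] recovers a δ coupling constant that is the same at all vertices.

*The potential.* On an interval, one spectrum leaves an infinite-dimensional family of potentials [PT]. On graphs, the general uniqueness theorems use several spectra or Weyl functions, sometimes with variable magnetic fluxes [P, AK, Y, K]. Results using one spectrum concern special potentials, as in the Ambarzumian theorems for $q=0$ [D, BKS], or assume that the potential is known on much of the graph [B].

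We solve the three problems together from one spectrum. To our knowledge, no earlier result recovers a generic analytic potential on a whole graph from one spectrum, even when the graph and the vertex conditions are given.

### Setting

A *graph* $\Gamma$ is a compact connected metric graph with at least two edges and with no loops, multiple edges or vertices of degree two. Its edge set is $E$, its edge lengths are $l_e$, and $L=\sum l_e$. The lengths are *independent* if they are linearly independent over $\mathbb Q$.

A vertex is a *leaf* if its degree $d_v$ is $1$, and is *branching* otherwise. An edge is *pendant* if it contains a leaf, and is *inner* otherwise. Two pendant edges with a common vertex are *twins*.

An *operator* is $H=-d^2/dx^2+q$, with $q$ real and smooth on each closed edge, and with the following vertex conditions. Here $\partial$ is the derivative pointing away from the vertex.

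* At a leaf $v$: the Robin condition $\partial y=\alpha_vy$ with $\alpha_v\in\mathbb R$, or the Dirichlet condition.
* At a branching vertex of type δ: $y$ is continuous and $\sum_{e\ni v}\partial y_e=\alpha_vy(v)$, with $\alpha_v\in\mathbb R$.
* At a branching vertex of type δ′: $(\partial y_e-h_{e,v}y_e)/a_{e,v}$ has the same value $X$ for all $e\ni v$, and $-\sum_{e\ni v}a_{e,v}y_e=\alpha_vX$. The parameters are real, with $\alpha_v\ne0$, $a_{e,v}\neq0$ and $\sum_e a_{e,v}^2=d_v$.

The δ′ condition of [EKK] has $a=1$, $h=0$. Ours can be written $\partial y=(\operatorname{diag}h-\alpha_v^{-1}aa^T)y$. Every real symmetric $3\times3$ matrix with nonzero off-diagonal entries has this form. At vertices of degree three we therefore cover an open dense set of all real self-adjoint conditions.

We call $H$ *analytic* if $q$ is real-analytic on each closed edge. No compatibility of $q$ at vertices is required. Two operators are *isomorphic* if they are conjugate by an isometry of the graphs followed by multiplication by $\pm1$ on each edge. In particular, isomorphic operators have the same potential. Spectra are counted with multiplicity. For $c\in\mathbb R^E$, the operator $H+c$ has potential $q_e+c_e$ on $e$.

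### Results

**Theorem A.** *Let $H$ be any analytic operator on a graph with independent lengths and no twins. For Lebesgue almost every $c\in\mathbb R^E$, the following holds: every analytic operator isospectral to $H+c$, on any graph with independent lengths, is isomorphic to $H+c$.*

For example, this applies to Kirchhoff conditions on every graph of minimum degree at least three with independent lengths. No symmetry or smallness of the potential is assumed, and the competing operator need not be generic.

Theorem A follows from a deterministic statement. Non-resonance is defined in Section 2.

**Theorem B.** *Let $H$ be a non-resonant analytic operator on a graph $\Gamma$ with independent lengths and at least three branching vertices. Let $\tilde H$ be an isospectral analytic operator on a graph which either has independent lengths or has at most $|E|$ edges. Then, up to isomorphism, $\tilde H$ acts on $\Gamma$ and differs from $H$ at most in the data on twin edges: their potentials, their constants $h_{e,v}$ and the Robin constants at their leaves.*

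Part of this needs neither analyticity nor genericity.

**Theorem C.** *Let $H$ be an operator on a graph $\Gamma$ with independent lengths. Let $\tilde H$ be an isospectral operator on a graph which either has independent lengths or has at most $|E|$ edges. Then, up to isomorphism, they have the same metric graph, the same type of condition at each vertex, and the same $\alpha_v$ and $a_{e,v}$ at each branching vertex.*

**Theorem D.** *Let $\Gamma$ have independent lengths.*

1. *If two twins meet at a δ vertex of an analytic operator, that operator is isospectral to infinitely many non-isomorphic analytic operators on $\Gamma$.*
2. *If $\Gamma$ has a cycle, it carries two isospectral non-isomorphic analytic operators with Kirchhoff conditions.*
3. *If an edge longer than $L/2$ joins a δ vertex of $H$ to a Dirichlet leaf, then $H$ belongs to an infinite-dimensional isospectral family of operators with smooth potentials.*

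For δ conditions and independent lengths this gives a dichotomy. Without twins, a generic analytic operator is determined by its spectrum. With twins, none is.

The proof has three steps. We first extend the short-orbit argument of [GS] to all orders of the WKB expansion; compare the trace formula of [RS]. This yields formal invariants, which do not directly give the Taylor series of $q$. Analyticity then turns one combination of them into an exact meromorphic invariant for each inner edge. Finally, a divisibility argument extracts the Weyl functions of individual edges. The use of analyticity with all-order invariants is in the spirit of Zelditch [Z].

## 2. Edge functions and non-resonance

We use boundary maps like those of [EK, EKK]. At the end $v$ of an edge $e$, put

$$
(X_vy,Y_vy)=\begin{cases}(y,\ \partial y)&\text{at a δ vertex or Robin leaf},\\ \big((\partial y-h_{e,v}y)/a_{e,v},\ -a_{e,v}y\big)&\text{at a δ′ vertex},\\ (\partial y,\ -y)&\text{at a Dirichlet leaf}.\end{cases}
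$$

Set $\alpha_v=0$ at Dirichlet leaves. Every vertex condition now says that $X_vy_e$ is independent of $e$ and that $\sum_e Y_vy_e=\alpha_vX_vy$. In each case $X_vy_1\,Y_vy_2-Y_vy_1\,X_vy_2$ equals the Wronskian $y_1\partial y_2-y_2\partial y_1$.

Let $v$ be branching and $e=uv$. Let $\psi_{e,v}$ solve $-y''+q_ey=\lambda y$, with $(X_u,Y_u)=(0,1)$ if $u$ is branching and $(X_u,Y_u)=(1,\alpha_u)$ if $u$ is a leaf. Define

$$
s_e=X_v\psi_{e,v},\qquad n_{e,v}=Y_v\psi_{e,v},\qquad m_{e,v}=n_{e,v}/s_e .
$$

The functions $s_e$ and $n_{e,v}$ are entire of order at most $1/2$ and have no common zero. The zeros of $s_e$ are the eigenvalues of a Sturm–Liouville problem with separated self-adjoint conditions, so they are real and simple.

For an inner edge, constancy of the Wronskian shows that both endpoints give the same $s_e$. At a zero of $s_e$ we have $\psi_{e,v}=n_{e,v}\psi_{e,u}$, and hence $n_{e,u}n_{e,v}=1$.

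Write $f\sim e$ for distinct edges with a common vertex. For branching $v$ and inner $e=uv$, set

$$
M_v=\sum_{f\ni v}m_{f,v}-\alpha_v,\qquad D_v=M_v\prod_{f\ni v}s_f,\qquad Q_e=\prod_{f\sim e}s_f,\qquad N_e=D_uD_v-Q_e .
$$

The last three functions are entire. The relation $n_{e,u}n_{e,v}=1$ gives

$$
s_e(\mu)=0\ \Longrightarrow\ N_e(\mu)=0. \tag{1}
$$

**Definition.** $H$ is *non-resonant* if none of the following pairs has a common zero:

* **(N1)** $s_e$ and $s_f$, for edges $e\neq f$;
* **(N2)** $D_u$ and $D_v$, for branching vertices $u\ne v$;
* **(N3)** $N_e$ and $s_f$, for an inner edge $e$ and an edge $f\ne e$.

Let $\Delta(\lambda)$ be the determinant of the $2|E|$ vertex conditions, written in terms of the Cauchy data at one end of each edge. It is entire of order at most $1/2$, and its zeros are the eigenvalues with multiplicity [N]. By Hadamard's theorem, isospectral operators have proportional determinants.

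Using the values $X_vy$ as unknowns and eliminating the remaining ones gives the usual formula

$$
\Delta=\pm\prod_e s_e\cdot\det \mathbf M. \tag{2}
$$

Here $\mathbf M$ is indexed by the branching vertices. Its diagonal entries are $M_v$, its entry for an inner edge $e=uv$ is $1/s_e$, and its other entries vanish.

Write $\lambda=k^2$. As $\lambda\to\pm i\infty$ with $\operatorname{Im}k>0$, the standard Sturm–Liouville asymptotics [M] give

$$
\frac{\partial\psi_{e,v}(v)}{\psi_{e,v}(v)}=ik+o(1),\qquad s_e\sim C_ek^{j_e}e^{-ikl_e}. \tag{3}
$$

The constants $C_e\neq0$ and $j_e$ depend only on the types and the weights $a$ at the ends of $e$. In particular, $m_{e,v}=ik+o(1)$ at a δ vertex and $m_{e,v}=o(1)$ at a δ′ vertex.

We will repeatedly use the following fact.

**(L)** *If an entire function is a quotient of entire functions of order at most $1/2$ and is bounded on $i\mathbb R$, then it is constant.*

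Indeed, it has order at most $1/2$, so the Phragmén–Lindelöf principle bounds it in the left and right half-planes.

## 3. Invariants to all orders

In this section the potentials need only be smooth.

### Symbols

Let $\mathbb K=\mathbb C((k^{-1}))$. Let $\mathcal S$ be the integral domain of finite sums $\sum_{\tau\in\mathbb R}b_\tau e^{ik\tau}$ with $b_\tau\in\mathbb K$. A function has such a sum as its *symbol* if truncations of the sum approximate it to every power of $k^{-1}$ as $k\to+\infty$.

Symbols are unique, because a nonzero trigonometric polynomial does not tend to zero. They respect sums and products.

On each edge there are formal solutions

$$
e^{\pm ikx}\sum_{j\ge0}b_j(x)(\pm ik)^{-j},\qquad b_0=1,\quad 2b_{j+1}'=qb_j-b_j''.
$$

Their truncations solve the equation to arbitrarily high order. By variation of constants, the transfer matrix of the edge has a symbol, equal to the transfer matrix computed from these formal solutions. We may therefore compute symbols by linear algebra over the fraction field of $\mathcal S$.

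Let $\phi^\pm_{e,v}$ be the formal solutions with $x$ measured from $v$, rescaled so that $X_v\phi^\pm_{e,v}=1$. Define elements of $\mathbb K$ by

$$
m^\pm_{e,v}=Y_v\phi^\pm_{e,v},\qquad W_v=\sum_{e\ni v}m^+_{e,v}-\alpha_v,\qquad t_{e,v}=\frac{m^+_{e,v}-m^-_{e,v}}{W_v}.
$$

Since $\partial\phi^\pm/\phi^\pm=\pm ik+O(k^{-1})$, we have $W_v\ne0$ and

$$
t_{e,v}=\begin{cases}\dfrac2{d_v}\Big(1+\dfrac{\alpha_v}{id_vk}\Big)+O(k^{-2})&\text{at a δ vertex},\\[2mm] -\dfrac{2ia_{e,v}^2}{\alpha_vk}+O(k^{-2})&\text{at a δ′ vertex},\\[2mm] 2+O(k^{-1})&\text{at a leaf}.\end{cases} \tag{4}
$$

In particular $t_{e,v}\notin\{0,1\}$.

For $e=uv$, put $z_e=e^{ikl_e}$. Then $\phi^+_{e,u}=w_{e,u}z_e\phi^-_{e,v}$ for some $w_{e,u}\in\mathbb K^\times$. Define

$$
\omega_e=w_{e,u}w_{e,v},\qquad \nu_e=w_{e,u}t_{e,v}W_v=w_{e,v}t_{e,u}W_u. \tag{5}
$$

The last equality is constancy of the Wronskian of $\phi^+_{e,u}$ and $\phi^+_{e,v}$, which equals $\pm\nu_ez_e$. We have $\omega_e=\pm1+O(k^{-1})$. The sign is minus exactly when one of $X_u,X_v$ involves a derivative and the other does not.

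### The secular polynomial

Near $v$, write a solution on $e$ as $A_{e,v}\phi^+_{e,v}+B_{e,v}\phi^-_{e,v}$. After invertible row operations over $\mathbb K$, the conditions at $v$ become

$$
A_{e,v}=-B_{e,v}+\sum_{f\ni v}t_{f,v}B_{f,v}.
$$

Also $B_{e,v}=w_{e,u}z_eA_{e,u}$ for $e=uv$. Together these equations read $A=U(z)A$.

The change from Cauchy data to the unknowns $A$ has determinant $\pm\prod_e(\nu_ez_e)^{-1}$. Hence $\Delta$ has symbol

$$
\kappa\, e^{-ikL}P(z),\qquad \kappa\in\mathbb K^\times,\quad P(z)=\det(I-U(z)). \tag{6}
$$

The polynomial $P$ has constant term $1$, no linear terms, and degree at most two in each variable.

For $J\subset E$, let $p_J$ be the coefficient of $\prod_{e\in J}z_e^2$. It comes from the principal minor of $-U$ on the ends of the edges in $J$. That submatrix is a product of a matrix with vertex blocks $I-\mathbf 1t^T$ and a matrix with off-diagonal $2\times2$ edge blocks. Therefore

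$$
p_J=\prod_{e\in J}(-\omega_e)\prod_v\Big(1-\sum_{e\in J,\ e\ni v}t_{e,v}\Big). \tag{7}
$$

In particular $p_e\neq0$, and $p_{ef}=p_ep_f$ for disjoint edges.

For distinct edges $e,f,g$ at $v$, put $\tau_e=t_{e,v}/(1-t_{e,v})\ne0$, and similarly for $f$ and $g$. Their other endpoints are distinct, so (7) gives

$$
\frac{p_{ef}}{p_ep_f}=1-\tau_e\tau_f,\qquad
\frac{p_{efg}}{p_ep_fp_g}=1-\tau_e\tau_f-\tau_e\tau_g-\tau_f\tau_g-2\tau_e\tau_f\tau_g. \tag{8}
$$

Permutation cycles in the expansion of $P$ correspond to closed walks. For a cycle $C$ of $\Gamma$, only its two orientations contribute to the monomial $\prod_{e\in C}z_e$. By (5) they contribute equally, and the coefficient is

$$
-2\prod_{e\in C}\nu_e\Big/\prod_{v\in C}W_v\ \neq0. \tag{9}
$$

For three edges at a common vertex, the coefficient of $z_ez_fz_g$ is zero.

Finally, put $\eta_e=-\omega_e$ for an inner edge, and $\eta_e=(t_{e,u}-1)\omega_e$ for a pendant edge with leaf $u$.

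**Proposition 1.** *Theorem C holds. Moreover, under its hypotheses, $\tilde\eta_e=\eta_e$ for all edges and $\tilde t_{e,v}=t_{e,v}$ at all branching vertices.*

*Proof.* Since $\tilde\Delta$ is proportional to $\Delta$, comparing the lowest frequencies in (6) shows that $\tilde P(\tilde z)=P(z)$ in $\mathcal S$.

*Lengths.* The frequencies of $P$ include all the numbers $2l_e$, and they lie in the rational span of the lengths of $\tilde\Gamma$. So if $\tilde\Gamma$ has at most $|E|$ edges, its lengths are independent too.

Over $\mathbb Q_{\geq0}$, the frequencies generate a simplicial cone with extreme rays $\mathbb Q_{\ge0}l_e$. The only nonzero frequency on such a ray is $2l_e$. Hence the graphs have the same edge lengths. Identifying their edges accordingly, we get $\tilde P=P$ as polynomials.

*The graph.* By (7) and (8), $P$ determines which edges are adjacent. By (9) and the sentence following it, $P$ distinguishes triangles from triples of edges at a vertex. In a simple graph, a family of pairwise adjacent edges has a common vertex or is a triangle. The branching vertices therefore correspond to the maximal such families that have at least three members and are not triangles. All remaining edge ends are leaves. Thus $\tilde\Gamma=\Gamma$.

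*Vertex data.* At a branching vertex, (8) determines $\tau_f\tau_g$ and $\tau_e\tau_f\tau_g$. It therefore determines $\tau_e$ and $t_{e,v}$. Formula (7) with $J=\{e\}$ then determines $\eta_e$.

By (4) and $\sum_e a_{e,v}^2=d_v$, we recover the type, $\alpha_v$ and $a_{e,v}^2$ at every branching vertex. The leading sign of $\eta_e$ then distinguishes Robin leaves from Dirichlet leaves.

*Signs.* Put $\varepsilon_{e,v}=\tilde a_{e,v}/a_{e,v}=\pm1$ at δ′ vertices, and $\varepsilon_{e,v}=1$ elsewhere. To leading order, $\tilde W_v/W_v=1$ and $\tilde\nu_e/\nu_e=\varepsilon_{e,u}\varepsilon_{e,v}$. By (9), the product of $\varepsilon_{e,u}\varepsilon_{e,v}$ around every cycle is $1$. So there are signs $\sigma_v$ such that

$$\sigma_u\varepsilon_{e,u}=\sigma_v\varepsilon_{e,v}=:\sigma_e\qquad(e=uv).$$

Multiplying functions by $\sigma_e$ on each edge preserves the δ and leaf conditions. It replaces $\tilde a_{e,v}$ by $\sigma_va_{e,v}$. A common sign of the weights at $v$ does not affect the condition there, so we may take $\tilde a=a$. ∎

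**Proposition 2.** *Under the hypotheses of Theorem C, the function $D_uD_v\tilde Q_e-\tilde D_u\tilde D_vQ_e$ has zero symbol for every inner edge $e=uv$.*

*Proof.* The condition at the far end of an edge $f\ni v$ makes $\psi_{f,v}$ formally proportional to $\phi^+_{f,v}+\eta_fz_f^2\phi^-_{f,v}$. Hence, in the fraction field of $\mathcal S$,

$$
\frac{M_v}{W_v}=1-\sum_{f\ni v}t_{f,v}\frac{\eta_fz_f^2}{1+\eta_fz_f^2}.
$$

For the inner edge $e$ we have

$$\phi^+_{e,v}+\eta_ez_e^2\phi^-_{e,v}=w_{e,v}z_e(\phi^-_{e,u}-\phi^+_{e,u}).$$

Applying $Y_u$ gives $-\nu_ez_e$, so $s_e=-(1+\eta_ez_e^2)/(\nu_ez_e)$. By (5), $\nu_e^2=-\eta_et_{e,u}t_{e,v}W_uW_v$. Therefore

$$
\frac{D_uD_v}{Q_e}=s_e^2M_uM_v=-\frac{(1+\eta_ez_e^2)^2}{\eta_ez_e^2\,t_{e,u}t_{e,v}}\cdot\frac{M_u}{W_u}\cdot\frac{M_v}{W_v}.
$$

By Proposition 1, the right side is the same for $H$ and $\tilde H$. ∎

## 4. From asymptotic identities to exact identities

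**Lemma 3.** *Let $F$ be a polynomial in the entries of the transfer matrices of finitely many real-analytic potentials on compact intervals. If $F$ has zero symbol, then $F\equiv0$.*

*Proof.* Let $\mathcal P$ consist of finite sums of functions $\mathbf 1_{[a,b]}g$, with $g$ analytic near $[a,b]$. This class is closed under convolution. Indeed, the convolution of two such terms is, on its support,

$$\int_{\max(a,t-d)}^{\min(b,t-c)}g_1(s)g_2(t-s)\,ds.$$

The support splits into at most three closed intervals on which both limits are affine in $t$. On each of them, the integral extends analytically to a neighbourhood.

Let $\mathcal B$ consist of the functions of $k>0$ of the form

$$
k^{-N}\Big(\int g(t)e^{ikt}dt+\sum_\tau r_\tau(k)e^{ik\tau}\Big),
$$

where $g\in\mathcal P$, the sum is finite, and the $r_\tau$ are polynomials. Closure under convolution and integration by parts show that $\mathcal B$ is an algebra.

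Repeated integration by parts gives the symbol of such a function:

$$
k^{-N}\sum_\tau e^{ik\tau}\Big(r_\tau(k)+\sum_{j\ge0}(i/k)^{j+1}\big(g^{(j)}(\tau+)-g^{(j)}(\tau-)\big)\Big).
$$

If this vanishes, then every $r_\tau$ vanishes and no derivative of $g$ has a jump. Since $g$ is piecewise analytic with compact support, continuation from the left gives $g=0$.

It remains to show that the entries of a transfer matrix belong to $\mathcal B$. By [M, §1.2], the solution with $y(0)=1$, $y'(0)=ik$ is

$$
y(x,k)=e^{ikx}+\int_{-x}^xG\Big(\frac{x+t}2,\frac{x-t}2\Big)e^{ikt}dt,
$$

where

$$
G(\xi,\zeta)=\frac12\int_0^\xi q(s)\,ds+\int_0^\xi\!\!\int_0^\zeta q(s+r)G(s,r)\,dr\,ds .
$$

Take a small complex $\epsilon$-neighbourhood of the triangle $\{\xi,\zeta\ge0,\ \xi+\zeta\le l\}$. It is preserved by multiplying either coordinate by a number in $[0,1]$. On it, $q(\xi+\zeta)$ is bounded and holomorphic.

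Solve the integral equation there by iteration, integrating along straight segments. The $j$th term is $O(C^j/(j!)^2)$, so $G$ is holomorphic near the closed triangle. Hence $y(l,\pm k)$ and $y'(l,\pm k)$ lie in $\mathcal B$. The entries of the transfer matrix are combinations of these with coefficients $1/2$ and $\pm1/(2ik)$. ∎

## 5. Proof of Theorem B

By Theorem C, we may assume that the two operators have the same graph, the same vertex types, and the same $\alpha_v$ and $a_{e,v}$ at branching vertices. By (3), as $\lambda\to\pm i\infty$,

$$
\tilde s_e/s_e\to1,\qquad \tilde D_v/D_v\to1,\qquad \tilde m_{e,v}-m_{e,v}\to0. \tag{10}
$$

The branching vertices and inner edges form a connected graph with at least three vertices, which we call the *core*.

**Step 1: exact invariants.** For every inner edge $e=uv$, Proposition 2 and Lemma 3 give

$$D_uD_v\tilde Q_e=\tilde D_u\tilde D_vQ_e$$

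as entire functions. By (N3), $D_uD_v$ and $Q_e$ have no common zero. So $\tilde Q_e/Q_e$ is entire, and it equals $1$ by (10) and (L). Consequently

$$
\tilde Q_e=Q_e,\qquad \tilde D_u\tilde D_v=D_uD_v,\qquad \tilde N_e=N_e. \tag{11}
$$

**Step 2: $\tilde s_e=s_e$ for inner edges.** Let $\tilde s_e(\mu)=0$. Applying (1) to $\tilde H$ and using (11), we get $N_e(\mu)=0$.

The core contains an edge $e'\sim e$. Since $\tilde s_e$ is a factor of $\tilde Q_{e'}=Q_{e'}$, some $s_f$ vanishes at $\mu$. Condition (N3) forces $f=e$.

The zeros of $\tilde s_e$ are simple, so $s_e/\tilde s_e$ is entire. It equals $1$ by (10) and (L).

**Step 3: $\tilde M_v=M_v$.** Put $\beta_v=\tilde D_v/D_v$. By (11), $\beta_u\beta_v=1$ along every edge of the core.

Choose a path $u,v,u'$ in the core with $u\neq u'$. Then $\beta_u=\beta_{u'}$, and a pole of this function would be a common zero of $D_u$ and $D_{u'}$. By (N2) there is none. Thus $\beta_u=1$ by (10) and (L). Since the core is connected, $\tilde D_v=D_v$ at every branching vertex.

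Let $\pi_v$ be the product of $s_f$ over the pendant edges at $v$, with an empty product equal to $1$. Step 2 and $\tilde Q_e=Q_e$ give $\tilde\pi_u\tilde\pi_v=\pi_u\pi_v$ along every edge of the core. The same argument, with (N1) in place of (N2), gives $\tilde\pi_v=\pi_v$. Hence

$$
\prod_{f\ni v}\tilde s_f=\prod_{f\ni v}s_f,\qquad \tilde M_v=M_v. \tag{12}
$$

**Step 4: individual Weyl functions.** Let $e$ be an edge that is not a twin, and let $v$ be a branching endpoint of $e$. Then $\tilde s_e=s_e$, either by Step 2 or because $s_e=\pi_v$. By (12),

$$
m_{e,v}-\tilde m_{e,v}=\sum_{f\ni v,\ f\neq e}(\tilde m_{f,v}-m_{f,v}).
$$

The left side has poles only at zeros of $s_e$. The right side has poles only at zeros of

$$\prod_{f\ni v,\ f\ne e}\tilde s_f=\prod_{f\ni v,\ f\ne e}s_f.$$

These two sets of zeros are disjoint by (N1). So the difference is entire, and it vanishes by (10) and (L).

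The ordinary Weyl function $\partial\psi_{e,v}(v)/\psi_{e,v}(v)$ equals $m_{e,v}$ at a δ vertex, and equals $h_{e,v}-a_{e,v}^2/m_{e,v}$ at a δ′ vertex. In the second case, (3) forces $\tilde h_{e,v}=h_{e,v}$. The ordinary Weyl functions therefore agree in both cases.

By the Borg–Marchenko theorem [M, Le], the Weyl function at one end of an interval determines the potential and the boundary condition at the other end. Thus all data on $e$ agree. ∎

## 6. Proof of Theorem A

In a graph without twins, every branching vertex has at least two branching neighbours. There are therefore at least three branching vertices, and Theorem A follows from Theorem B and the next proposition.

**Proposition 4.** *For every operator $H$, the operator $H+c$ is non-resonant for almost every $c\in\mathbb R^E$.*

*Proof.* The edge functions of $H+c$ are $s_e(\lambda-c_e)$ and $n_{e,v}(\lambda-c_e)$. Each exceptional set of $c$ is the projection of a closed subset of $\mathbb C\times\mathbb R^E$, so it is measurable. We use Fubini's theorem and the fact that each $m_{e,v}$ is nonconstant.

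(N1) fails only on countably many hyperplanes $c_e-c_f=\text{const}$.

For (N2), choose an edge $g\ni v$ that does not contain $u$. Fix all $c_e$ with $e\ne g$ so that (N1) holds for those edges. The function $D_u$ does not depend on $c_g$. At each of its countably many zeros $\mu$,

$$D_v(\mu)=C_1\,n_{g,v}(\mu-c_g)+C_2\,s_g(\mu-c_g),$$

where $C_1,C_2$ do not depend on $c_g$ and $C_1=\prod_{e\ni v,\,e\ne g}s_e(\mu-c_e)$. If $C_1=0$, exactly one of its factors vanishes, and then $C_2\ne0$. So $D_v(\mu)$ is a nonzero entire function of $c_g$. Only countably many $c_g$ are excluded.

For (N3), fix $e=uv$, an edge $f\neq e$, the number $c_f$, and one of the countably many zeros $\mu$ of $s_f(\lambda-c_f)$. Then $N_e(\mu)$ is entire in the remaining variables $c_g$. It suffices to show that it is not identically zero. Restrict to the open dense set where $s_g(\mu-c_g)\ne0$ for all $g\ne f$.

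* If $f\sim e$, say $u\in f$, then $Q_e(\mu)=0$ and $D_u(\mu)\neq0$. Since $v\notin f$, the value $D_v(\mu)$ vanishes only where the nonconstant function $M_v(\mu)$ does.
* If $f$ is disjoint from $e$, then $N_e=Q_e(s_e^2M_uM_v-1)$ with $Q_e(\mu)\neq0$. For fixed $c_e$, the factors $M_u(\mu)$ and $M_v(\mu)$ are nonconstant functions of disjoint sets of variables. Their product is therefore nonconstant.

In both cases $N_e(\mu)\not\equiv0$. ∎

## 7. Proof of Theorem D

A graph with independent lengths has no nontrivial isometry. Different potentials on it therefore give non-isomorphic operators.

We use the classical finite-rank Gelfand–Levitan transformation, also called double commutation [Le, GT]. Let $\varphi_j$ be solutions on $[0,l]$ at distinct real energies $\mu_j$, with $\varphi_j(0)=0$ and $\varphi_j'(0)=1$. Let $\Phi$ be the column vector $(\varphi_j)$. Choose real weights $b_j\neq0$ such that

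$$\Omega(x)=\operatorname{diag}(1/b_j)+\int_0^x\Phi\Phi^T$$

is invertible on $[0,l]$. Put $\rho=\Phi^T\Omega^{-1}\Phi$ and $\tilde q=q-2\rho'$. If $q$ is analytic, so is $\tilde q$.

For a solution $y$ at energy $\lambda$, put $Z_j=(\varphi_jy'-\varphi_j'y)/(\mu_j-\lambda)$. Then

$$
\tilde y=y-\Phi^T\Omega^{-1}Z,\qquad \tilde y'=y'-\Phi'^T\Omega^{-1}Z-\rho\tilde y \tag{13}
$$

gives a solution for $\tilde q$ at the same energy. This follows by differentiation from $Z'=\Phi y$ and $(\mu_i-\mu_j)\Omega_{ij}=\varphi_i\varphi_j'-\varphi_i'\varphi_j$.

**Part 1.** Let $e,f$ be twins at the δ vertex $v$, both parametrized from $v$. In the variable $k$, the zeros of $s_e$ and $s_f$ have asymptotic spacings $\pi/l_e$ and $\pi/l_f$. The ratio of these spacings is irrational, so each function has infinitely many zeros not shared by the other.

Choose such zeros $\mu_1$ of $s_e$ and $\mu_2$ of $s_f$. Put $\gamma_1=1/\int_e\varphi_1^2$ and $\gamma_2=1/\int_f\varphi_2^2$, using the solutions on the indicated edges.

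On $e$, apply (13) with $(b_1,b_2)=(-\gamma_1,\gamma_2)$. Then $\Omega_{11}=-\int_x^{l}\varphi_1^2$ and $\Omega_{22}>0$. Also $\Omega_{12}(l)\ne0$, because $\varphi_1$ satisfies the leaf condition and $\varphi_2$ does not. Hence $\det\Omega<0$ on $[0,l]$.

Let $y$ have the same Cauchy data at $l$ as $\varphi_1$. At $l$ we find

$$
\Omega^{-1}Z=\Big(\frac{\mu_2-\mu_1}{\mu_2-\lambda},\,0\Big)^T,\qquad (\tilde y,\tilde y')=\frac{\mu_1-\lambda}{\mu_2-\lambda}\,(y,\ y'-\rho y).
$$

So $\tilde y$ satisfies a leaf condition that is independent of $\lambda$ and of the same type as before. Impose this condition. Evaluating (13) at $0$ gives

$$
\tilde s_e=\frac{\mu_2-\lambda}{\mu_1-\lambda}\,s_e,\qquad \tilde m_{e,v}=m_{e,v}-\frac{\gamma_1}{\mu_1-\lambda}+\frac{\gamma_2}{\mu_2-\lambda}.
$$

Do the same on $f$ with the indices exchanged. Both $s_es_f$ and $m_{e,v}+m_{f,v}$ are unchanged. By (2), so is the spectrum. Different choices of $\mu_1$ give different operators.

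**Part 2.** Orient a cycle. On each of its edges take $q_e(x)=c_e-x$, with $c_e$ chosen so that $0$ is a Dirichlet eigenvalue of the edge. Take any analytic potential on the other edges.

On each edge of the cycle, apply (13) with the single energy $0$ and weight $1$. Then $\Omega=\varphi'^2-q_e\varphi^2$, since both sides equal $1$ at $0$ and have derivative $\varphi^2$. At both ends of the edge, $\varphi=0$ and $\Omega=\varphi'^2$. Hence, at both ends,

$$\tilde y=y,\qquad \tilde y'=y'-y/\lambda.$$

Thus $s_e$ is unchanged. The function $m_{e,v}$ changes by $-1/\lambda$ at the initial vertex and by $+1/\lambda$ at the terminal vertex. These changes cancel at every vertex of the cycle, so (2) is unchanged. The potential does change, because $\rho=\varphi^2/\Omega$ is nonconstant.

**Part 3.** Let $e$ be the long edge and $v$ its δ endpoint. Expanding the determinant gives $\Delta=F_1n_{e,v}+F_2s_e$, where $F_1,F_2$ are polynomials in the transfer matrix entries of the other edges. They are real entire functions, not both zero, and are bounded by $C(1+|k|)^{N_0}e^{(L-l_e)|\operatorname{Im}k|}$.

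For real $\theta\in C_c^\infty(0,2l_e-L)$, put

$$
\Theta(\lambda)=\int\theta(t)\cos kt\,dt,\qquad \tilde s=s_e+\Theta F_1,\qquad \tilde n=n_{e,v}-\Theta F_2.
$$

Both perturbations are $O((1+|k|)^{-N}e^{l_e|\operatorname{Im}k|})$ for every $N$.

Take $\theta$ small in a sufficiently high $C^r$ norm. By Rouché's theorem and Cauchy's estimates, the zeros of $\tilde s$ are real and simple, and the residues of $\tilde n/\tilde s$ have the same sign as those of $m_{e,v}$. Moreover, the zeros and residues differ from the original ones by rapidly decreasing sequences.

By Gelfand–Levitan theory [Le, PT], such a perturbation of the Dirichlet spectral data of $q_e$ is the spectral data of a potential $\tilde q_e$ on the same interval. This potential is smooth, because the series defining the kernel of the Gelfand–Levitan equation relative to $q_e$ converges with all derivatives.

By (3) and (L), the edge functions of $\tilde q_e$ are exactly $\tilde s$ and $\tilde n$. Since $F_1\tilde n+F_2\tilde s=\Delta$, the spectrum is unchanged. Different $\theta$ give different pairs $(\tilde s,\tilde n)$, and hence different potentials. ∎
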